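\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\spn}[1]{\|#1\|_{\mathrm{sp}}}
\newcommand{\eps}{\varepsilon}

\title{\bf A Strict Round Hierarchy for Exact Quantum Promise Equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a promise equality problem, two parties have to decide without error whether their inputs are equal, given that the pair of inputs otherwise lies in a prescribed set. Classically, interaction never helps in such problems. Bri\"et, Buhrman, Leung, Piovesan, and Speelman showed that a second round does help quantum protocols, and introduced the resulting hierarchy of complexities. We prove that every level of this hierarchy is strict. For all fixed $t>r\geq 1$, there are promise equality problems on which $r$ rounds cost at least $\frac{2-1/t}{2-1/r}-o(1)$ times as many qubits as $t$ rounds. Hence no fixed number of rounds is asymptotically optimal. Previously, only the first two levels were separated. Our promises are sets of ordered pairs. The case of symmetric promises, which is the one studied by Bri\"et et al., remains open beyond two rounds. The proof associates subspaces with a protocol and bounds their overlaps using representations of the Clifford group.
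\end{abstract}

\section{Introduction}

A \emph{promise equality problem} $\Pi=(\calX,\calD)$ consists of a finite set $\calX$ and a set $\calD$ of ordered pairs of distinct elements of $\calX$. Alice gets $x\in\calX$, Bob gets $y\in\calX$, and they must accept if $x=y$ and reject if $(x,y)\in\calD$. No error is allowed. The \emph{underlying graph} of $\Pi$ is the graph on $\calX$ obtained by forgetting the order of the pairs in $\calD$. The problem is \emph{symmetric} if $\calD$ is closed under reversing pairs.

These problems gave the first exponential separation between exact quantum and classical communication. Buhrman, Cleve, and Wigderson~\cite{BCW} showed that $O(\log n)$ qubits distinguish equal $n$-bit strings from strings at Hamming distance $n/2$, whereas $\Omega(n)$ bits are needed by a theorem of Frankl and R\"odl~\cite{FR}. Gruska, Qiu, and Zheng~\cite{GQZ} considered larger distances. De Wolf~\cite[Section~8.5]{dW} observed that the one-round classical and quantum complexities are determined, respectively, by the chromatic number and by the orthogonality dimension of the underlying graph.

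The role of interaction was studied by Bri\"et, Buhrman, Leung, Piovesan, and Speelman~\cite{BBLPS}. They proved that in the classical setting one round is always optimal. For the quantum setting, let $Q^{(r)}(\Pi)$ denote the number of qubits needed by an exact protocol with at most $r$ messages. The quantities
\[Q^{(1)}(\Pi)\geq Q^{(2)}(\Pi)\geq Q^{(3)}(\Pi)\geq\cdots\]
form what is described in~\cite{BBLPS} as a hierarchy of quantum chromatic numbers. It was shown there that the problem of Hamming distance $n/4$ has $Q^{(1)}=\Omega(n)$ and $Q^{(2)}=O(\log n)$. This raises the question of whether the hierarchy collapses to its second level, or to any other. To the best of our knowledge, no separation above the second level was known.

The usual tools do not apply to this question. The one-round lower bound of~\cite{BBLPS} relies on the Lov\'asz $\vartheta$-function and does not extend to two rounds. Lower bounds for bounded-error protocols, such as those for pointer chasing, cannot separate the levels by more than a constant factor. Indeed, if $\Pi$ has a $c$-qubit protocol, then by a theorem of Kremer~\cite{Kremer} the colors of some proper coloring of its underlying graph can be written with $2^{O(c)}$ bits. A fingerprint of the color then solves $\Pi$ with bounded error, using a single message of $O(c)$ bits.

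\subsection{Our Contribution}

We prove that for promise equality problems, every additional round can save a constant fraction of the communication.

\begin{theorem}\label{thm:main}
For every integer $r\geq 1$ and every $\eps>0$, the following holds.
\begin{enumerate}
\item There are promise equality problems $\Pi$ with arbitrarily large $Q^{(r)}(\Pi)$ such that
\[Q^{(r)}(\Pi)\geq\Big(1+\tfrac{1}{2r^2+r-1}-\eps\Big)\cdot Q^{(r+1)}(\Pi).\]
\item There are an integer $t$ and promise equality problems $\Pi$ with arbitrarily large $Q^{(r)}(\Pi)$ such that
\[Q^{(r)}(\Pi)\geq\Big(1+\tfrac{1}{2r-1}-\eps\Big)\cdot Q^{(t)}(\Pi).\]
\end{enumerate}
\end{theorem}

\noindent
In terms of the quantum chromatic numbers $2^{Q^{(r)}}$, consecutive levels are therefore polynomially separated. Theorem~\ref{thm:main} is derived from the following trade-off between the total communication and the length of the longest message.

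\begin{theorem}\label{thm:tradeoff}
For all integers $t,m\geq 2$, there is an explicit promise equality problem $\Pi_{t,m}$ with the following properties.
\begin{enumerate}
\item It has an exact quantum protocol with $t$ messages of $m$ qubits each.
\item If an exact quantum protocol for it, with any number of rounds, sends $c$ qubits in total and its longest message has $c_{\max}$ qubits, then
\[2c-c_{\max}\geq(2t-1)\cdot m-2t-6.\]
\end{enumerate}
\end{theorem}

\noindent
Up to an additive $O(t)$, this bound is attained both by the $t$-round protocol and by a one-round protocol (see Proposition~\ref{prop:one}).

Let us state the scope of these results. The problems $\Pi_{t,m}$ are not symmetric, whereas~\cite{BBLPS} considers symmetric problems only. The classical complexity and the one-round quantum complexity depend only on the underlying graph (see Proposition~\ref{prop:basic}), so the classical collapse holds in our setting too. However, we do not obtain a separation above the second level for symmetric problems. Our gaps are also constant factors, in contrast to the exponential gap between the first two levels.

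The proof has three steps. We start from a function $f(\alpha,\beta)$ with values in $\{-1,0,1\}$ and give each party an entire pair $(\alpha,\beta)$ with $f(\alpha,\beta)=1$. The parties have to reject when Alice's $\alpha$ and Bob's $\beta$ satisfy $f(\alpha,\beta)=-1$. Since each party holds both halves, a protocol may depend on much more than the half relevant to that party. We remove this dependence by taking the span of Alice's vectors over all inputs with a given $\alpha$, and likewise for Bob. Spans of this kind were used by Chawin and Haviv~\cite{CH} to bound the orthogonality dimension of line digraphs. Exactness ensures that the resulting subspaces are orthogonal whenever $f=-1$. Next, we show that a long message forces the subspaces to have a large overlap whenever $f=1$. Finally, a spectral argument bounds these overlaps from above in terms of the ambient dimension. We apply this to a function $f$ defined by an alternating product of Clifford unitaries.

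\subsection{Related Work}

\begin{itemize}
\item For general communication problems, pointer chasing separates consecutive numbers of rounds, both classically~\cite{NW} and quantumly~\cite{KNTZ}. As explained above, promise equality problems admit no such exponential separation with bounded error.
\item Bri\"et and Zuiddam~\cite{BZ} confirmed a conjecture of~\cite{BBLPS} and thereby ruled out a quantum analogue of round elimination for list problems. That result again concerns one round versus two.
\item Passing from an edge coloring to the sets of colors at the vertices goes back to Harner and Entringer~\cite{HE} and to Poljak and R\"odl~\cite{PR}. Our Lemma~\ref{lem:span} adapts its linear-algebraic version from~\cite{CH}.
\item The expansion of a quantum protocol over transcripts is due to Yao~\cite{Yao} and Kremer~\cite{Kremer}, and factorization norms of protocols were bounded by Linial and Shraibman~\cite{LS}. Lemma~\ref{lem:matrices} is an estimate of this type in which the longest message is not charged.
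\item Communication problems defined by alternating products of group elements were analyzed through representation theory by Gowers and Viola~\cite{GV} and, for unitary matrices, by Arunachalam, Girish, and Lifshitz~\cite{AGL}. Lemma~\ref{lem:chain} is a simple estimate in that spirit.
\end{itemize}

\subsection{Outline}

Section~\ref{sec:pre} fixes the model and gathers the needed facts about the Clifford group. Section~\ref{sec:sub} proves a general lower bound for promise equality problems defined by sign functions. In Section~\ref{sec:sep}, we construct the problems $\Pi_{t,m}$, prove Theorems~\ref{thm:main} and~\ref{thm:tradeoff}, and discuss the limitations of the method.

\section{Preliminaries}\label{sec:pre}

Logarithms are in base $2$, and inner products are conjugate-linear in the first argument. For a matrix $M$, we write $\|M\|$ for its operator norm and $\|M\|_F$ for its Frobenius norm. Matrices are equipped with the inner product $\langle M,M'\rangle=\tr(M^*M')$. Expectations are over independent uniform choices.

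\subsection{Protocols}

In an $r$-round quantum protocol, the parties alternately send $r$ messages, and either of them may start. The $j$th message consists of $c_j\geq 0$ qubits, where $c_j$ does not depend on the inputs, and the cost is $c=\sum_j c_j$. The parties have private finite-dimensional workspaces and share no prior entanglement. The receiver of the last message performs a measurement to accept or reject. By purification, we may assume that all the earlier operations are isometries and that this measurement is projective. A protocol is \emph{exact} if its answer is correct with probability $1$ on every promised input. The minimum cost of an exact $r$-round protocol for $\Pi$ is $Q^{(r)}(\Pi)$.

For a graph $G$, let $\chi(G)$ denote its chromatic number. Let $\xi(G)$ denote the smallest $d$ for which its vertices can be assigned unit vectors in $\C^d$ so that adjacent vertices receive orthogonal vectors. The next statement is proved in~\cite{dW,BBLPS} for symmetric problems. We include the argument to show that symmetry is not needed.

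\begin{proposition}\label{prop:basic}
Let $\Pi$ be a promise equality problem with underlying graph $G$. Its deterministic communication complexity is $\lceil\log\chi(G)\rceil$ for every number of rounds, and $Q^{(1)}(\Pi)=\lceil\log\xi(G)\rceil$.
\end{proposition}

\begin{proof}
For the upper bounds, Alice sends the color or the vector of her input, and Bob compares it with his own.

Given a deterministic protocol, color $x$ by the transcript on $(x,x)$. If $x$ and $y$ have the same color, then both $(x,y)$ and $(y,x)$ produce this transcript and are accepted. Hence the coloring is proper.

Given a one-round quantum protocol, let $\rho_x$ be the message sent on input $x$. If $x$ and $y$ are adjacent in $G$, then on one of these two inputs the receiver distinguishes $\rho_x$ from $\rho_y$ perfectly. The two states thus have orthogonal supports, and it remains to pick a unit vector in each support.
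\end{proof}

\subsection{The Spectral Norm}

For finite sets $\calA,\calB$ and a function $g:\calA\times\calB\to\C$, define
\[\spn{g}=\max\Big\{\Big|\E_{\alpha,\beta}g(\alpha,\beta)\,\overline{u(\alpha)}\,v(\beta)\Big|\;:\;\E_\alpha|u(\alpha)|^2\leq 1,\ \E_\beta|v(\beta)|^2\leq 1\Big\}.\]
Applying the definition to each coordinate and using the Cauchy--Schwarz inequality, we get that all vector-valued functions $u$ and $v$ satisfy
\begin{equation}\label{eq:vec}
\Big|\E_{\alpha,\beta}g(\alpha,\beta)\,\langle u(\alpha),v(\beta)\rangle\Big|\leq\spn{g}\cdot\Big(\E_\alpha\|u(\alpha)\|^2\Big)^{1/2}\Big(\E_\beta\|v(\beta)\|^2\Big)^{1/2}.
\end{equation}

\subsection{The Clifford Group}

Let $m\geq 2$ and $n=2^m$. The $m$-fold tensor products of the Pauli matrices $I,X,Y,Z$ are Hermitian $n\times n$ matrices $\sigma_u$, indexed by $u\in\F_2^{2m}$, with $\sigma_0=I$. They form an orthogonal basis of the space of matrices, with $\|\sigma_u\|_F^2=n$. They satisfy $\sigma_u\sigma_v=(-1)^{[u,v]}\sigma_v\sigma_u$ for a nondegenerate alternating bilinear form $[\cdot,\cdot]$.

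The \emph{Clifford group} $\calC_m$ is generated by the Hadamard, phase, and controlled-NOT gates on $m$ qubits. We use the following standard facts.
\begin{itemize}
\item The group $\calC_m$ is finite and contains every $\sigma_u$. There is a surjective homomorphism $U\mapsto s_U$ from $\calC_m$ to the symplectic group $\mathrm{Sp}(2m,2)$ such that $U\sigma_uU^*=\pm\sigma_{s_Uu}$ for all $u$ (see~\cite{CRSS}).
\item By Witt's theorem (see~\cite{Taylor}), $\mathrm{Sp}(2m,2)$ is transitive on the nonzero vectors, and on the ordered pairs $(u,v)$ of distinct nonzero vectors with a given value of $[u,v]$.
\item Schur's orthogonality relations (see~\cite{Serre}) state that an irreducible unitary representation $\pi$ of dimension $d$ of a finite group satisfies
\begin{equation}\label{eq:schur}
\E_U\langle a,\pi(U)b\rangle\,\overline{\langle a',\pi(U)b'\rangle}=\tfrac1d\cdot\langle a,a'\rangle\langle b',b\rangle.
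\end{equation}
\end{itemize}

The following claim is well known, and we prove it for the reader's convenience.

\begin{claim}\label{claim:irreps}
The following holds.
\begin{enumerate}
\item The action of $\calC_m$ by conjugation on the traceless $n\times n$ matrices is irreducible, of dimension $n^2-1$.
\item The permutation representation of $\calC_m$ on $\F_2^{2m}\setminus\{0\}$ is the orthogonal sum of the constant functions and two irreducible representations, of dimensions $n(n\pm1)/2-1$.
\end{enumerate}
All three dimensions are at least $n^2/4$.
\end{claim}

\begin{proof}
The matrices $\sigma_u$ with $u\neq0$ are joint eigenvectors for conjugation by the Pauli matrices, with pairwise distinct characters. Every invariant subspace is therefore spanned by some of them. The first item follows by transitivity.

For the second item, consider the real symmetric matrix $\Omega$ indexed by $\F_2^{2m}$ with entries $\Omega_{u,v}=(-1)^{[u,v]}$. It commutes with the group action and satisfies $\Omega^2=n^2I$ and $\tr\Omega=n^2$. Its eigenvalues are thus $\pm n$, with multiplicities $n(n\pm1)/2$. Let $\mathbf 1$ be the all-one function and $e_0$ the indicator of $0$. The functions $\mathbf 1\pm n e_0$ are eigenvectors with eigenvalues $\pm n$. Their orthogonal complement is the space of functions on $\F_2^{2m}\setminus\{0\}$ with sum zero. It splits into two eigenspaces of $\Omega$, which are invariant under the group and have the stated dimensions.

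The group has three orbits on ordered pairs of nonzero vectors, so the commutant of the permutation representation has dimension $3$. We have found three nonzero invariant summands, hence each of them is irreducible. The final assertion holds because $n\geq4$.
\end{proof}

\section{Protocols and Subspaces}\label{sec:sub}

In this section, we prove a lower bound for the following family of problems.

\begin{definition}\label{def:eqf}
For a function $f:\calA\times\calB\to\{-1,0,1\}$, let $\EQ_f$ be the promise equality problem $(\calX,\calD)$ given by
\[\calX=\{(\alpha,\beta)\mid f(\alpha,\beta)=1\}\qquad\text{and}\qquad
\calD=\big\{\big((\alpha,\beta),(\alpha',\beta')\big)\in\calX^2\;\big|\;f(\alpha,\beta')=-1\big\}.\]
\end{definition}

\noindent
Note that the two members of a pair in $\calD$ are indeed distinct.

\subsection{The Longest Message}

We first express the acceptance probability of a protocol through matrices of bounded norm.

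\begin{lemma}\label{lem:matrices}
Consider a quantum protocol of cost $c$ whose longest message has $c_{\max}$ qubits, and put $R=2^c$. There are matrices $A_x$ with $R$ columns and matrices $B_y$ with $R$ rows, such that for all inputs $x$ of Alice and $y$ of Bob, the acceptance probability is $\|A_xB_y\|_F^2$, and
\[\|A_x\|^2\cdot\|B_y\|^2\leq 2^{c-c_{\max}}.\]
\end{lemma}

\begin{proof}
Let $r$ be the number of messages. Put $d_j=2^{c_j}$ for $1\leq j\leq r$, and $d_0=d_{r+1}=1$. The protocol consists of steps $0,1,\ldots,r$, performed alternately by the two parties. Step $j$ receives message $j$ and sends message $j+1$. It is a linear map
\[K_j:\mathcal H\otimes\C^{d_j}\to\mathcal H'\otimes\C^{d_{j+1}},\]
where $\mathcal H$ and $\mathcal H'$ are the workspaces of the acting party before and after the step. Both workspaces are initially $\C$. We include in $K_r$ the projection associated with acceptance, so $\|K_j\|\leq1$ for all $j$.

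For basis indices $i$ and $i'$ of the incoming and outgoing messages, let $K_j[i,i']:\mathcal H\to\mathcal H'$ be the corresponding block of $K_j$. Since $K_j$ and $K_j^*$ are contractions, all $v\in\mathcal H$ and $e\in\mathcal H'$ satisfy
\begin{equation}\label{eq:blocks}
\sum_{i,i'}\|K_j[i,i']v\|^2\leq d_j\|v\|^2\qquad\text{and}\qquad\sum_{i,i'}\|K_j[i,i']^*e\|^2\leq d_{j+1}\|e\|^2.
\end{equation}
Indeed, for the first bound fix $i$ and sum over $i'$, and for the second fix $i'$ and sum over $i$.

A \emph{transcript} is a tuple $\tau=(\tau_1,\ldots,\tau_r)$ of basis indices of the messages. There are $R$ transcripts, and we set $\tau_0=\tau_{r+1}=1$. Let $a_x(\tau)$ be the vector obtained by applying to $1\in\C$ the blocks $K_j[\tau_j,\tau_{j+1}]$ of Alice's steps, in order. Define $b_y(\tau)$ in the same way for Bob. The accepting part of the final state is $\sum_\tau a_x(\tau)\otimes b_y(\tau)$. Hence, if $A_x$ has the columns $a_x(\tau)$ and $B_y$ has the rows $b_y(\tau)^T$, then the acceptance probability is $\|A_xB_y\|_F^2$.

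Let $k$ be the index of a longest message, and call step $j$ \emph{early} if $j<k$ and \emph{late} otherwise. Each of $\tau_1,\ldots,\tau_r$ occurs in exactly one of Alice's blocks. We may thus write $\tau=(\tau',\tau'')$ and $a_x(\tau)=L(\tau'')v(\tau')$, where $v(\tau')$ is the vector produced by her early blocks and $L(\tau'')$ is the product of her late blocks. For every unit vector $e$,
\[\sum_\tau|\langle e,a_x(\tau)\rangle|^2\leq\sum_{\tau'}\|v(\tau')\|^2\cdot\sum_{\tau''}\|L(\tau'')^*e\|^2.\]
Applying~\eqref{eq:blocks} repeatedly, we get that $\|A_x\|^2$ is at most the product of $d_j$ over Alice's early steps $j$ and of $d_{j+1}$ over her late steps $j$. The analogous bound holds for $\|B_y\|^2$. Every step belongs to exactly one party, so
\[\|A_x\|^2\cdot\|B_y\|^2\leq\prod_{j=0}^{k-1}d_j\cdot\prod_{j=k}^{r}d_{j+1}=\frac{R}{d_k},\]
as required.
\end{proof}

\subsection{Taking Spans}

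We next turn an exact protocol for $\EQ_f$ into two families of subspaces, each indexed by only one argument of $f$.

\begin{lemma}\label{lem:span}
Suppose that $\EQ_f$ has an exact quantum protocol of cost $c$ whose longest message has $c_{\max}$ qubits, and put $R=2^c$. Then there are orthogonal projections $P_\alpha$ for $\alpha\in\calA$ and $Q_\beta$ for $\beta\in\calB$ on $\C^R$ such that
\begin{enumerate}
\item $\tr(P_\alpha Q_\beta)=0$ whenever $f(\alpha,\beta)=-1$, and
\item $\tr(P_\alpha Q_\beta)\geq 2^{c_{\max}-c}$ whenever $f(\alpha,\beta)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the matrices of Lemma~\ref{lem:matrices}. Let $P_\alpha$ be the projection onto the span of the ranges of $A_x^*$, over all $x\in\calX$ whose first component is $\alpha$. Let $Q_\beta$ be the projection onto the span of the ranges of $B_y$, over all $y\in\calX$ whose second component is $\beta$.

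Suppose that $f(\alpha,\beta)=-1$. For all $x$ and $y$ as above, the pair $(x,y)$ lies in $\calD$. The protocol is exact, so $A_xB_y=0$, that is, the ranges of $A_x^*$ and $B_y$ are orthogonal. The two spans are then orthogonal as well, which gives the first item.

Suppose now that $f(\alpha,\beta)=1$, and put $x=(\alpha,\beta)$. We have $A_x=A_xP_\alpha$ and $B_x=Q_\beta B_x$. Since $(x,x)$ is accepted with probability $1$,
\[1=\|A_xP_\alpha Q_\beta B_x\|_F^2\leq\|A_x\|^2\cdot\|B_x\|^2\cdot\|P_\alpha Q_\beta\|_F^2\leq 2^{c-c_{\max}}\cdot\tr(P_\alpha Q_\beta),\]
and the second item follows.
\end{proof}

\subsection{Bounding the Overlaps}

Lemma~\ref{lem:span} gives no control over the dimensions of the subspaces. The following estimate does not need any, as it involves only their average overlap.

\begin{lemma}\label{lem:kernel}
Let $P_\alpha$ for $\alpha\in\calA$ and $Q_\beta$ for $\beta\in\calB$ be orthogonal projections on $\C^R$. Put $K(\alpha,\beta)=\tr(P_\alpha Q_\beta)$ and $\mu=\E[K]$. Then every function $g:\calA\times\calB\to\C$ satisfies
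\[\big|\E[g\cdot K]\big|\leq\spn{g}\cdot\sqrt{R\mu}.\]
\end{lemma}

\begin{proof}
Put $\bar P=\E_\alpha P_\alpha$ and $\bar Q=\E_\beta Q_\beta$, so that $\mu=\tr(\bar P\bar Q)$. For $\eps>0$, let $T=(\bar Q+\eps I)^{1/2}$. Then
\[K(\alpha,\beta)=\tr(TP_\alpha Q_\beta T^{-1})=\langle P_\alpha T,\,Q_\beta T^{-1}\rangle.\]
Using $P_\alpha^2=P_\alpha$ and $Q_\beta^2=Q_\beta$, we obtain
\[\E_\alpha\|P_\alpha T\|_F^2=\tr(\bar PT^2)=\mu+\eps\tr\bar P\qquad\text{and}\qquad\E_\beta\|Q_\beta T^{-1}\|_F^2=\tr\big(\bar Q(\bar Q+\eps I)^{-1}\big)\leq R.\]
Apply~\eqref{eq:vec}, and let $\eps$ tend to $0$.
\end{proof}

We are now in a position to prove the general lower bound.

\begin{theorem}\label{thm:general}
Let $f:\calA\times\calB\to\{-1,0,1\}$ satisfy $\E[f]=0$ and $\E[f^2]=q>0$. Suppose that $\spn{f}\leq\delta$ and $\spn{f^2-q}\leq\delta$. Then every exact quantum protocol for $\EQ_f$ of cost $c$ whose longest message has $c_{\max}$ qubits satisfies
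\[2^{2c-c_{\max}}\geq\frac{q^2}{4\delta^2}.\]
\end{theorem}

\begin{proof}
Put $R=2^c$, take the projections of Lemma~\ref{lem:span}, and define $K$ and $\mu$ as in Lemma~\ref{lem:kernel}. The function $K$ is nonnegative and is positive where $f=1$, so $\mu>0$.

The function $f^2-f$ is supported on the pairs with $f=-1$, where $K$ vanishes. Hence $\E[(f^2-f)\cdot K]=0$, and Lemma~\ref{lem:kernel} yields
\[q\mu=\E[f\cdot K]-\E[(f^2-q)\cdot K]\leq2\delta\sqrt{R\mu}.\]
By rearranging, we get
\begin{equation}\label{eq:mu}
\sqrt{R\mu}\leq\frac{2\delta R}{q}.
\end{equation}

On the other hand, $f$ equals $1$ on a $q/2$ fraction of the pairs. The two items of Lemma~\ref{lem:span} thus imply that $\E[f\cdot K]\geq\frac q2\cdot2^{c_{\max}-c}$. Combining this with Lemma~\ref{lem:kernel} and with~\eqref{eq:mu}, we obtain
\[\frac q2\cdot2^{c_{\max}-c}\leq\delta\sqrt{R\mu}\leq\frac{2\delta^2}{q}\cdot2^c,\]
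which is the desired inequality.
\end{proof}

\section{Separation Results}\label{sec:sep}

\subsection{Products of Clifford Unitaries}

Fix integers $t,m\geq2$, and put $n=2^m$. We split a tuple $(U_0,U_1,\ldots,U_t)\in\calC_m^{t+1}$ into the tuple $\alpha\in\calA$ of its entries of even index and the tuple $\beta\in\calB$ of its entries of odd index. Let $|0\rangle\in\C^n$ be the all-zero basis state, and let $\sigma_z$ be the Pauli matrix that acts as $Z$ on the first qubit and as the identity elsewhere.

\begin{definition}\label{def:problem}
Let $f_{t,m}(\alpha,\beta)=\langle0|U^*\sigma_zU|0\rangle$, where $U=U_t\cdots U_1U_0$. We define $\Pi_{t,m}=\EQ_{f_{t,m}}$.
\end{definition}

\noindent
To see that the definition is valid, note that $U^*\sigma_zU=\pm\sigma_u$ for some $u\neq0$. The entry $\langle0|\sigma_u|0\rangle$ is $1$ if $\sigma_u$ is diagonal and $0$ otherwise. Hence $f_{t,m}$ takes values in $\{-1,0,1\}$.

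We bound the spectral norms required in Theorem~\ref{thm:general} one irreducible representation at a time.

\begin{lemma}\label{lem:chain}
Let $\pi$ be an irreducible unitary representation of $\calC_m$ on $\C^d$, and let $v,w\in\C^d$. The function $g(\alpha,\beta)=\langle w,\pi(U_t\cdots U_0)v\rangle$ satisfies
\[\spn{g}\leq\|v\|\cdot\|w\|\cdot d^{-(t+1)/2}.\]
\end{lemma}

\begin{proof}
We may assume that $v$ and $w$ are unit vectors. Expanding in an orthonormal basis $e_1,\ldots,e_d$, we have
\[g(\alpha,\beta)=\sum_{i\in\{1,\ldots,d\}^t}\langle w,\pi(U_t)e_{i_t}\rangle\cdot\prod_{j=1}^{t-1}\langle e_{i_{j+1}},\pi(U_j)e_{i_j}\rangle\cdot\langle e_{i_1},\pi(U_0)v\rangle.\]
In the term indexed by $i$, let $\varphi_i(\alpha)$ be the product of the factors that involve a $U_j$ with $j$ even, and let $\psi_i(\beta)$ be the product of the others. Then $g(\alpha,\beta)=\sum_i\varphi_i(\alpha)\psi_i(\beta)$.

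Each index $i_j$ appears in the factors of $U_{j-1}$ and $U_j$, and hence exactly once in $\varphi_i$ and exactly once in $\psi_i$. Let $a$ be the number of even integers in $\{0,\ldots,t\}$. By~\eqref{eq:schur} and the independence of the $U_j$, the functions $\varphi_i$ are pairwise orthogonal with $\E|\varphi_i|^2=d^{-a}$. Similarly, the functions $\psi_i$ are pairwise orthogonal with $\E|\psi_i|^2=d^{-(t+1-a)}$.

Now let $p$ and $p'$ be functions on $\calA$ and $\calB$ with $\E|p|^2\leq1$ and $\E|p'|^2\leq1$. The Cauchy--Schwarz and Bessel inequalities give
\[\Big|\sum_i\E[\varphi_i\overline p]\cdot\E[\psi_ip']\Big|\leq d^{-a/2}\cdot d^{-(t+1-a)/2},\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:spectral}
The function $f=f_{t,m}$ satisfies $\E[f]=0$ and $\E[f^2]=q$ for $q=\frac1{n+1}$. Moreover, both $\spn{f}$ and $\spn{f^2-q}$ are at most $2^{t+1}\cdot n^{-t-1/2}$.
\end{lemma}

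\begin{proof}
Multiplying $U_t$ on the left by the matrix that acts as $X$ on the first qubit changes the sign of $f$. Hence $\E[f]=0$.

Put $\rho=|0\rangle\langle0|-I/n$. Since $\sigma_z$ is traceless, $f(\alpha,\beta)=\langle\sigma_z,U\rho U^*\rangle$. The matrices $\sigma_z$ and $\rho$ are traceless and satisfy $\|\sigma_z\|_F=\sqrt n$ and $\|\rho\|_F\leq1$. By Claim~\ref{claim:irreps} and Lemma~\ref{lem:chain},
\[\spn{f}\leq\sqrt n\cdot(n^2/4)^{-(t+1)/2}=2^{t+1}\cdot n^{-t-1/2}.\]

Next, let $\pi$ be the permutation representation on $\F_2^{2m}\setminus\{0\}$. Let $w$ be the indicator of $z$, and let $v$ be the indicator of the $n-1$ nonzero vectors $u$ for which $\sigma_u$ is diagonal. We have $f(\alpha,\beta)\neq0$ if and only if $s_U$ maps one of these vectors to $z$. Therefore,
\[f(\alpha,\beta)^2=\langle w,\pi(U)v\rangle.\]
Decompose $v$ and $w$ according to Claim~\ref{claim:irreps}. The constant components contribute $(n-1)/(n^2-1)=q$. Denoting the other components by $v_\pm$ and $w_\pm$, we get
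\[f(\alpha,\beta)^2-q=\langle w_+,\pi(U)v_+\rangle+\langle w_-,\pi(U)v_-\rangle.\]
The product $U$ is uniform in $\calC_m$, and a nontrivial irreducible representation averages to zero, so $\E[f^2]=q$. Finally,
\[\|v_+\|\|w_+\|+\|v_-\|\|w_-\|\leq\|v\|\|w\|\leq\sqrt n.\]
Applying Lemma~\ref{lem:chain} to each of the two terms yields $\spn{f^2-q}\leq\sqrt n\cdot(n^2/4)^{-(t+1)/2}$, as required.
\end{proof}

\subsection{The Round Hierarchy}

We now derive the two theorems stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Suppose that Alice holds $(\alpha,\beta)$ and Bob holds $(\alpha',\beta')$. Let $(U_0,\ldots,U_t)$ be the tuple formed by $\alpha$ and $\beta'$. Alice prepares the $m$-qubit state $U_0|0\rangle$ and sends it to Bob. For $j=1,\ldots,t-1$, the receiver of the $j$th message applies $U_j$ and returns the register. The receiver of the $t$th message applies $U_t$, measures the observable $\sigma_z$, and accepts if the outcome is $1$. Note that every $U_j$ is known to the party that applies it.

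The outcome lies in $\{-1,1\}$ and has expectation $f_{t,m}(\alpha,\beta')$. It is thus $1$ with certainty on equal inputs and $-1$ with certainty on the pairs of $\calD$. This proves the first item.

For the second item, apply Theorem~\ref{thm:general} with $q=\frac1{n+1}\geq\frac1{2n}$ and $\delta=2^{t+1}\cdot n^{-t-1/2}$, as permitted by Lemma~\ref{lem:spectral}. It follows that
\[2^{2c-c_{\max}}\geq\frac{1}{4n^2}\cdot\frac{n^{2t+1}}{4\cdot4^{t+1}}=\frac{n^{2t-1}}{4^{t+3}}.\]
Taking logarithms completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every $r$-round protocol satisfies $c_{\max}\geq c/r$. Theorem~\ref{thm:tradeoff} therefore gives
\begin{equation}\label{eq:final}
Q^{(r)}(\Pi_{t,m})\geq\frac{(2t-1)\cdot m-2t-6}{2-1/r}\qquad\text{and}\qquad Q^{(t)}(\Pi_{t,m})\leq tm.
\end{equation}
For fixed $r$ and $t$, as $m$ tends to infinity, the first bound tends to infinity and the ratio of the two bounds tends to $\frac{2-1/t}{2-1/r}$. For $t=r+1$, this limit is $1+\frac1{2r^2+r-1}$, which proves the first item. As $t$ grows, the limit approaches $1+\frac1{2r-1}$, which proves the second.
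\end{proof}

\subsection{Tightness and Limitations}

Taking $r=t$ in~\eqref{eq:final} shows that $Q^{(t)}(\Pi_{t,m})=tm-O(t)$. The case $r=1$ is tight as well, as we show next. In particular, the problems $\Pi_{t,m}$ cannot give an asymptotic gap larger than $2-1/t$ between $t$ rounds and fewer.

\begin{proposition}\label{prop:one}
For all $t,m\geq2$, it holds that $Q^{(1)}(\Pi_{t,m})\leq(2t-1)\cdot m+t-1$.
\end{proposition}

\begin{proof}
For a tuple $x=(U_0,\ldots,U_t)$, put $O_{t+1}(x)=\sigma_z$ and $O_j(x)=U_j^*O_{j+1}(x)U_j$ for $j=t,\ldots,1$. Each $O_j(x)$ is a signed Pauli matrix, so it can be described with $2m+1$ bits.

On input $x$, Alice sends the descriptions of $O_2(x),\ldots,O_t(x)$ together with the state $U_0|0\rangle$. This takes $(t-1)(2m+1)+m$ qubits. On input $y$, Bob rejects unless $O_j(x)=O_j(y)$ for all $2\leq j\leq t$. If all these equalities hold, he measures $O_1(y)$ on the received state and accepts if the outcome is $1$.

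Assume that the equalities hold, as they do when $x=y$. Let $h$ be the tuple that takes its entries of even index from $x$ and those of odd index from $y$. We claim that $O_j(h)=O_j(y)$ for all $1\leq j\leq t+1$. This is clear for $j=t+1$. If it holds for $j+1$, then $O_{j+1}(h)=O_{j+1}(x)=O_{j+1}(y)$. Hence $O_j(h)=O_j(y)$ for odd $j$, and $O_j(h)=O_j(x)=O_j(y)$ for even $j$.

Bob thus measures $O_1(h)$, and the expected outcome is $f_{t,m}(h)$. This value is $1$ if $x=y$ and $-1$ if $(x,y)\in\calD$, so the protocol is exact.
\end{proof}

We finally return to symmetric problems. Let $\Pi^{\mathrm{sym}}$ be obtained from $\Pi$ by adding the reverse of every pair in $\calD$. Then
\[Q^{(r)}(\Pi)\leq Q^{(r)}(\Pi^{\mathrm{sym}})\qquad\text{and}\qquad Q^{(r+1)}(\Pi^{\mathrm{sym}})\leq2\cdot Q^{(r)}(\Pi)+1.\]
For the second inequality, run the protocol for $\Pi$ alongside a copy with the roles exchanged, delay the copy by one round, and append the verdict of the original to the last message. This loss of a factor of $2$ exceeds our gaps, so Theorem~\ref{thm:main} does not carry over. We leave open whether the hierarchy is strict above its second level for symmetric problems, and whether any two of these higher levels can be separated by an unbounded factor.

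\end{document}
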